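\documentclass{article}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent\textbf{Proof }}{\ $\blacksquare$\par\bigskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Classification of Weight Shiftings for Automorphic Forms on Definite Quaternion Algebras}
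\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a definite quaternion algebra over a totally real field $F$, and let $p$ be any prime, possibly ramified in $F$ or in $D$. We determine all the translations of the weight which, for every starting weight $\vec k\geq 2$ and every level, preserve the non-Eisenstein mod $p$ Hecke eigensystems on $D^{\times}$. For $p$ unramified they are described by a cyclic system of triangle inequalities and a parity condition. These translations never decrease the multiplicity of such an eigensystem. In particular Reduzzi's shiftings by $p^{\beta}\pm1$, which he obtained for $p$-small generic weights and bounded $\beta$, hold for all weights and all $\beta$, up to Eisenstein exceptions that we locate.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be a totally definite quaternion algebra over a totally real field $F$, and let $p$ be a prime. We ask which translations of the weight preserve the mod $p$ Hecke eigensystems of automorphic forms on $D^\times$, whatever the starting weight and with no change of level. For elliptic modular forms the basic examples are the translations by $p-1$ and $p+1$ given by the Hasse invariant and the theta operator. Their cohomological versions are studied by Ash--Stevens \cite{AS}, Edixhoven--Khare \cite{EK} and Reduzzi \cite{Re0}.

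Over a general $F$, the closest earlier result is the main theorem of Reduzzi's paper \cite{Re}. A holomorphic weight is a pair $(\vec k,w)$, where $w\in\Z$ and $\vec k$ is a family of integers $k_\kappa\geq2$, congruent to $w+1$ modulo $2$ and indexed by the embeddings $\kappa:F\to\bar\Q_p$. Theorem 4.10 of \cite{Re} moves eigensystems from weight $(\vec k,w)$ to weight $(\vec k+\vec a,w+p^\beta-1)$, for any choice of $a_\kappa\in\{p^\beta-1,p^\beta+1\}$. It assumes that $p$ is odd and unramified in $F$ and $D$, that $w$ is odd, and that $\beta$ does not exceed any residue degree above $p$. It also assumes $2<k_\kappa\leq p+1$ for all $\kappa$, or a variant which imposes these bounds at least where $a_\kappa=p^\beta-1$. The bounds are what makes the differential operators of \cite{Re} injective.

Geometric Hilbert modular forms can be shifted by partial Hasse invariants and theta operators \cite{AG}. Returning from geometric to cohomological forms is the subject of a conjecture of Diamond--Sasaki \cite{DS}, which concerns weights in a certain cone. Yang \cite{Ya} proves a lifting theorem in a smaller cone and, under hypotheses on $p$, proves the conjecture when $p$ splits completely or $F$ is quadratic. Some shiftings for irreducible Galois representations can be obtained in that way. On the side of representation theory, the constituents of a general weight are given by an algorithm in \cite[Theorem 3.7]{Re} and asymptotically by Rozensztajn \cite{Ro}. Ghate--Jana \cite{GJ} study cokernels of twisted Dickson and Serre operators, and Dieulefait \cite{Di} gives a criterion for a weight to be multiplicity free.

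We say that a mod $p$ eigensystem is \emph{of norm type} if it is the eigensystem of a character $\chi\circ\Nrd$. These form a very special class of Eisenstein eigensystems. In the setting of \cite{Re} our classification reads as follows, where $\sigma$ is the arithmetic Frobenius (Theorem \ref{hol} and Lemma \ref{triangle}).

\bigskip

\noindent\textbf{Theorem }\textit{Let $p$ be odd and unramified in $F$ and $D$. Let $c$ and $a_\kappa\geq0$ be integers of the same parity. The following are equivalent.}
\begin{enumerate}
\item[(i)] \textit{In every level and every holomorphic weight $(\vec k,w)$, each Hecke eigensystem whose reduction is not of norm type is congruent to an eigensystem of the same level and of weight $(\vec k+\vec a,w+c)$.}
\item[(ii)] \textit{One has $c=(p-1)n$ with $n\in\Z$, and there are integers $\gamma_\kappa\geq0$, all congruent to $n$ modulo $2$, such that}
\[
|p\gamma_{\sigma\kappa}-\gamma_\kappa|\ \leq\ a_\kappa\ \leq\ p\gamma_{\sigma\kappa}+\gamma_\kappa\qquad\textit{for all }\kappa .
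\]
\end{enumerate}
\textit{In that case the shifting does not decrease the multiplicity of any mod $p$ eigensystem that is not of norm type.}

\bigskip

This comes from a classification valid for every prime $p$, with any ramification in $F$ and $D$, and for weights that need not be holomorphic (Theorem \ref{main}). Taking all $\gamma_\kappa$ equal to $n\geq 0$ allows arbitrary even $a_\kappa$ between $n(p-1)$ and $n(p+1)$. The shiftings of \cite{Re} use the two smallest of these values, for $n=(p^\beta-1)/(p-1)$. For them we can also treat the eigensystems of norm type (Corollary \ref{pbeta}).

\bigskip

\noindent\textbf{Theorem }\textit{Let $p$ be odd, with any ramification in $F$, and let $D$ be split above $p$. Let $\beta\geq1$ and $a_\kappa\in\{p^\beta-1,p^\beta+1\}$. Every eigensystem of any holomorphic weight $(\vec k,w)$ is congruent to one of the same level and of weight $(\vec k+\vec a,w+p^\beta-1)$, except possibly when its reduction is of norm type and there is an unramified place $v\mid p$ such that:}
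\begin{enumerate}
\item[(a)] \textit{$a_\kappa=p-1$ for all $\kappa$ inducing $v$, and}
\item[(b)] \textit{either $k_\kappa=2$ for all these $\kappa$, or $F_v=\Q_p$ and $k_\kappa\equiv2\pmod{p+1}$.}
\end{enumerate}

\bigskip

Both kinds of exception occur (Remark \ref{hurwitz}). Neither is possible under the hypotheses of \cite[Theorem 4.10]{Re}, so that theorem is a special case.

The paper has two parts. The first concerns $GL_2(\F_q)$. In section 2 we give a formula without cancellation for the Jordan--H\"older multiplicities of any product of twisted symmetric powers. It is an explicit $GL_2$ version of a formula of Chastkofsky \cite{Ch} and Jantzen \cite{Ja} (see also \cite{BNP}), and we prove it directly. In section 3 we show that an \emph{admissible} shifting translates the terms of this formula, so no intertwining operator is needed. Conversely, a shifting which preserves the Steinberg constituent of $2^f-1$ test weights, where $q=p^f$, is admissible.

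The second part concerns automorphic forms. In section 4 we deduce that admissibility is sufficient, using the degeneracy map of \cite{EK}. To see that it is necessary for each given $F$ and $D$, we produce an eigensystem whose only irreducible weight is the Steinberg one. Section 5 treats holomorphic weights in characteristic zero.

We compare multiplicities of eigensystems and do not construct maps between spaces of forms. We also consider only translations defined on all weights, that is, with $\vec a\geq0$; see Remark \ref{negative} for negative entries.

\bigskip

\textit{Conventions} We write $\N=\Z_{\geq0}$, and $\F=\bar\F_p$ for the residue field of $\bar\Z_p$. As in \cite{Re}, levels are maximal at $p$ and have stabilizers of order prime to $p$ (see \ref{forms}).

\part{Shiftings for $GL_2(\F_q)$-modules}

\section{Constituents of twisted $GL_2(\F_q)$-modules}

Fix positive integers $e$ and $f$, and put $q=p^f$ and $G=GL_2(\F_q)$. Let $K_0(G)$ be the Grothendieck ring of finite dimensional $\F[G]$-modules. We write $X\leq Y$ if $Y-X$ is the class of a module. Put $M_n=\Sym^n\F^2$ and $\delta=\det$, and let $[i]$ denote the $i$th Frobenius twist. The irreducible modules are the
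\[
\delta^m\otimes\bigotimes\nolimits_{i=0}^{f-1}M_{r_i}^{[i]},\qquad m\in\Z/(q-1),\quad 0\leq r_i\leq p-1,
\]
and they are pairwise non-isomorphic. The Steinberg module is $\St=\bigotimes_iM_{p-1}^{[i]}$.

Subscripts $i$ are read modulo $f$. For $t\in\Z^f$ put $\|t\|=\sum_ip^it_i\in\Z/(q-1)$, and let $\one=(1,\dots,1)$. Let $I=\coprod_{i\in\Z/f}I_i$, where each set $I_i$ has $e$ elements; later $e$ will be a ramification index. In Part I a \emph{weight} is a pair $(\lambda,m)\in\N^I\times\Z/(q-1)$, and we set
\[
V(\lambda,m)=\delta^m\otimes\bigotimes\nolimits_i\bigotimes\nolimits_{\kappa\in I_i}M_{\lambda_\kappa}^{[i]},\qquad
\Lambda_i=\sum\nolimits_{\kappa\in I_i}\lambda_\kappa .
\]

\subsection{Identities between characters}

Let $R$ be the ring of symmetric Laurent polynomials in $x,y$ over $\Z$. In $R$ we also write $\delta=xy$ and $M_n=(x^{n+1}-y^{n+1})/(x-y)$, so that $M_{-1}=0$. Let $\phi$ be the endomorphism $x\mapsto x^p$, $y\mapsto y^p$. Restricting characters of the algebraic group $GL_2$ to $G$ gives a ring homomorphism $\pi:R\to K_0(G)$, with $\pi(\phi^iM_n)=M_n^{[i]}$ and $\pi\phi^f=\pi$.

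For $n=(n_1,\dots,n_l)\in\N^l$ with sum $N$, define integers $c(n;t)$ by
\begin{equation}\label{CG}
M_{n_1}\cdots M_{n_l}=\sum_{0\leq t\leq N/2}c(n;t)\,\delta^tM_{N-2t},
\end{equation}
and put $c(n;t)=0$ for other $t$. If $l=2$, then $c(n;t)$ is $1$ for $0\leq t\leq\min(n_1,n_2)$ and $0$ otherwise. The next lemma is classical. Its second part is the usual reason why Littlewood--Richardson triples form a semigroup.

\begin{lemma}\label{kostka}
(a) One has $c(n;t)\geq0$, with strict inequality if and only if $0\leq t\leq\min(N/2,\,N-\max_jn_j)$.

(b) If $c(n';t')>0$, then $c(n+n';t+t')\geq c(n;t)$.
\end{lemma}

\begin{proof}
For $0\leq t\leq N/2$, the number $c(n;t)$ is the Kostka number of shape $(N-t,t)$ and content $n$. It is positive exactly when the shape dominates the content arranged in decreasing order. This gives (a). It is also the dimension of the space of highest weight vectors of weight $(N-t,t)$ and multidegree $n$ in $\mathbb{C}[X_1,Y_1,\dots,X_l,Y_l]$. This ring is a domain, so multiplying by a non-zero such vector for $(n',t')$ gives (b).
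\end{proof}

For $s\in\Z$ define $L_s\in R$ by
\[
L_s=\begin{cases}
M_s&\text{if }0\leq s\leq p-1,\\
\delta^{s-p+1}M_{2p-2-s}&\text{if }p\leq s\leq2p-2,\\
0&\text{otherwise.}
\end{cases}
\]
For every $d\geq0$ we have
\begin{equation}\label{carry}
M_d=\sum_{\nu\geq0}L_{d-p\nu}\,\phi(M_\nu).
\end{equation}
Indeed, write $d=p\nu+r$ with $0\leq r<p$. Only the terms $\nu$ and $\nu-1$ can be non-zero, and $(x-y)L_{p+r}=x^py^{r+1}-x^{r+1}y^p$. Hence $x-y$ times the right side equals
\[
x^{r+1}\phi(M_\nu-yM_{\nu-1})-y^{r+1}\phi(M_\nu-xM_{\nu-1})=x^{d+1}-y^{d+1}.
\]
For $s\in\Z^f$ put $L(s)=\prod_{i=0}^{f-1}\phi^i(L_{s_i})$. Its image in $K_0(G)$, denoted in the same way, is zero or the class of an irreducible module.

\subsection{Determination of Jordan--H\"older multiplicities}

Let $\iota$ be the additive automorphism of $K_0(G)$ which satisfies
\[
\iota(\delta^m\St)=\delta^m\St+\delta^m
\]
for all $m$ and fixes the other irreducible classes. It changes only the multiplicities of the one-dimensional modules.

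\begin{theorem}\label{formula}
For every weight $(\lambda,m)$ we have in $K_0(G)$:
\begin{equation}\label{sum}
\iota V(\lambda,m)=\sum_{\mu,t\in\N^f}\Big(\prod_ic(\lambda|_{I_i},\mu_i;t_i)\Big)\,\delta^{m+\|t\|}L(s),
\end{equation}
where $s_i=\Lambda_i+\mu_i-2t_i-p\mu_{i+1}$. Only finitely many terms are non-zero.
\end{theorem}

\begin{proof}
A non-zero term has $2t_i+p\mu_{i+1}\leq\Lambda_i+\mu_i$ for all $i$, which bounds $\mu$ and $t$.

View $R$ as the polynomial ring in $M_1$ over $\Z[\delta^{\pm1}]$, and let $R_0$ be the submodule of polynomials of degree less than $q$. For $r\in\{0,\dots,p-1\}^f$ the element $L(r)$ is monic of degree $\sum_{i=0}^{f-1}r_ip^i$, so these elements form a basis of $R_0$. Since $\phi^f(M_\nu)$ is monic of degree $q\nu$, each $P\in R$ has unique expansions
\[
PM_j=\sum_{\nu\geq0}P_{j,\nu}\,\phi^f(M_\nu),\qquad P_{j,\nu}\in R_0\quad(j\geq0),
\]
and $P_{j,\nu}=0$ when $q\nu>\deg P+j$. We may therefore define a $\Z[\delta^{\pm1}]$-linear map $\Tr:R\to K_0(G)$ by $\Tr(P)=\sum_{j}\pi(P_{j,j})$.

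We claim that $\Tr=\iota\pi$. The relation $M_1M_j=M_{j+1}+\delta M_{j-1}$ and its image under $\phi^f$ give
\[
(PM_1)_{j,j}=P_{j+1,j}+\delta P_{j-1,j},\qquad
(P\phi^f(M_1))_{j,j}=P_{j,j-1}+\delta^qP_{j,j+1},
\]
where terms with a negative subscript are zero. As $\pi(\delta^q)=\pi(\delta)$, summing over $j$ shows that $\Tr$ vanishes on the ideal generated by $\phi^f(M_1)-M_1$. So does $\iota\pi$. This generator is monic of degree $q$, so it suffices to check the claim for $P=L(r)$ with $r$ as above. Then $P_{0,0}=P$. For $j\geq1$ the degree bound gives $P_{j,j}=0$, unless $j=1$ and $r=(p-1)\one$. In that case $PM_1$ is monic of degree $q$, so $P_{1,1}=1$. This proves the claim.

Now take $P=\delta^m\prod_{i=0}^{f-1}\phi^i(P_i)$, with $P_i=\prod_{\kappa\in I_i}M_{\lambda_\kappa}$ and $m$ lifted to $\Z$. By (\ref{CG}) and (\ref{carry}),
\[
P_iM_{\mu_i}=\sum_{t_i,\mu_{i+1}\geq0}c(\lambda|_{I_i},\mu_i;t_i)\,\delta^{t_i}L_{s_i}\,\phi(M_{\mu_{i+1}}).
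\]
Apply $\phi^i$ to this identity and substitute it in $PM_{\mu_0}$, successively for $i=0,\dots,f-1$, treating $\mu_f$ as a new variable. Since $L(s)\in R_0$, the result is the expansion of $PM_{\mu_0}$ in the elements $\phi^f(M_{\mu_f})$. The terms with $\mu_f=\mu_0$, summed over $\mu_0$, give (\ref{sum}).
\end{proof}

\section{Admissible shiftings}

\subsection{The classification for $GL_2(\F_q)$}

For a weight $(a,b)$ put $A_i=\sum_{\kappa\in I_i}a_\kappa$ and $a_i^*=\max_{\kappa\in I_i}a_\kappa$.

\begin{definition}\label{adm}
The weight $(a,b)$ is \textbf{admissible} if there are $\gamma,t\in\N^f$ such that
\begin{equation}\label{lattice}
A_i+\gamma_i-2t_i=p\gamma_{i+1}\ \text{ for all }i,\qquad b+\|t\|=0,
\end{equation}
and $t_i\leq\min(A_i,\ A_i+\gamma_i-a_i^*)$ for all $i$.
\end{definition}

Given (\ref{lattice}), the last condition says that $c(a|_{I_i},\gamma_i;t_i)>0$, by Lemma \ref{kostka}(a).

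\begin{remark}
Let $e=1$, let $\mathbf e_i$ be the standard basis of $\Z^f$, and put $h=\gamma-t$. Admissibility then means that
\[
a=\sum\nolimits_ih_i(p\mathbf e_{i-1}-\mathbf e_i)+\sum\nolimits_it_i(p\mathbf e_{i-1}+\mathbf e_i),\qquad b=-\|t\|,
\]
with $h_i\geq0$ and $0\leq t_i\leq a_i$. The vectors in parentheses are the weights of the partial Hasse invariants and theta operators. The condition $t_i\leq a_i$ is a real restriction: for $f=2$ and $p$ odd, $a=(2p,0)=(p,-1)+(p,1)$ is not admissible for any $b$, since $a_1=0$ forces $(q-1)\gamma_0\leq a_0\leq(q+1)\gamma_0$.
\end{remark}

We now attach test weights to $a$. Choose $\kappa_i\in I_i$ with $a_{\kappa_i}=a_i^*$. For a non-empty $J\subseteq\Z/f$, let $d_i\geq0$ be minimal with $i+d_i\in J$, and put
\[
\mu_i^J=p^{d_i}-1,\qquad \Lambda_i^J=p\mu_{i+1}^J+p-1-\mu_i^J .
\]
For $i\in J$ we have $\mu^J_i=0$ and $\Lambda_i^J=p^{d_{i+1}+1}-1$. For $i\notin J$ we have $\Lambda_i^J=0$. Let $\lambda^J\in\N^I$ be equal to $\Lambda_i^J$ at $\kappa_i$ and to $0$ elsewhere. The telescoping identity $M_{p^d-1}=\prod_{j=0}^{d-1}\phi^j(M_{p-1})$ shows that
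\begin{equation}\label{test}
V(\lambda^J,0)\simeq\St .
\end{equation}

\begin{theorem}\label{local}
For a weight $(a,b)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $(a,b)$ is admissible.
\item[(ii)] $\iota V(\lambda,m)\leq\iota V(\lambda+a,m+b)$ for every weight $(\lambda,m)$.
\item[(iii)] $\St$ is a constituent of $V(\lambda^J+a,b)$ for every non-empty $J\subseteq\Z/f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), with $\gamma,t$ as in Definition \ref{adm}. Send the term $(\mu,t')$ of (\ref{sum}) for $(\lambda,m)$ to the term $(\mu+\gamma,t'+t)$ for $(\lambda+a,m+b)$. This map is injective. By (\ref{lattice}) it changes neither $s$ nor the power of $\delta$, and by Lemma \ref{kostka}(b) it does not decrease the coefficient. This proves (ii). By (\ref{test}), (ii) implies (iii).

Assume (iii). For $\gamma\in\Z^f$ put $t_i(\gamma)=(A_i+\gamma_i-p\gamma_{i+1})/2$. Let $\mathcal L$ be the set of $\gamma$ such that $t(\gamma)\in\Z^f$ and $b+\|t(\gamma)\|=0$. For all $\gamma,\gamma'$ and $i$ we have
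\[
2\sum_{j=0}^{f-1}p^j\big(t_{i+j}(\gamma)-t_{i+j}(\gamma')\big)=(q-1)(\gamma'_i-\gamma_i).
\]
If $\gamma,\gamma'\in\mathcal L$, the sum is divisible by $q-1$, so $\gamma'-\gamma\in2\Z^f$. The same identity shows that $\mathcal L$ is stable under $2\Z^f$. Thus $\mathcal L$ is empty or a coset of $2\Z^f$. We must find $\gamma\in\mathcal L\cap\N^f$ which satisfies, for all $i$:
\begin{align*}
p\gamma_{i+1}&\leq A_i+\gamma_i,\tag{$\mathrm A_i$}\\
\gamma_i&\leq A_i+p\gamma_{i+1},\tag{$\mathrm B_i$}\\
2a_i^*-A_i&\leq\gamma_i+p\gamma_{i+1}.\tag{$\mathrm C_i$}
\end{align*}
These are the conditions $t_i\geq0$, $t_i\leq A_i$ and $t_i\leq A_i+\gamma_i-a_i^*$.

\textit{Step 1: each test gives a partial solution.} A term of (\ref{sum}) is a twist of $\St$ only if $s=(p-1)\one$. By (iii) and Lemma \ref{kostka}(a), for each $J$ there are therefore $\mu,t\in\N^f$ with $b+\|t\|=0$ and
\[
\Lambda_i^J+A_i+\mu_i-2t_i-p\mu_{i+1}=p-1,\qquad t_i\leq\Lambda_i^J+A_i,\qquad t_i\leq A_i+\mu_i-a_i^* .
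\]
Put $\gamma^J=\mu-\mu^J$. Then $t(\gamma^J)=t$, so $\gamma^J\in\mathcal L$. Moreover $\gamma^J$ satisfies $(\mathrm A_i)$ for all $i$, $(\mathrm B_i)$ for $i\notin J$, and both $(\mathrm C_i)$ and $\gamma_i^J\geq0$ for $i\in J$.

\textit{Step 2: a solution of $(\mathrm A)$ and $(\mathrm B)$.} Let $\bar\gamma$ be the coordinatewise maximum of all the $\gamma^J$. It lies in $\mathcal L$ and satisfies every $(\mathrm A_i)$. The test $J=\Z/f$ shows that $\bar\gamma\geq0$. Define $\gamma\in\N^f$ by
\[
\gamma_i=\min_{l\geq0}\big(A_i+pA_{i+1}+\dots+p^{l-1}A_{i+l-1}+p^l\bar\gamma_{i+l}\big).
\]
Since $A_j+p\bar\gamma_{j+1}\equiv\bar\gamma_j\pmod2$ for all $j$, each expression in the minimum has the parity of $\bar\gamma_i$. Hence $\gamma\in\mathcal L$. We have
\begin{equation}\label{min}
\gamma_i=\min(\bar\gamma_i,\ A_i+p\gamma_{i+1}),
\end{equation}
which gives $(\mathrm B_i)$. If $\gamma_i=\bar\gamma_i$, then $p\gamma_{i+1}\leq p\bar\gamma_{i+1}\leq A_i+\gamma_i$. Otherwise $p\gamma_{i+1}=\gamma_i-A_i$. So $(\mathrm A_i)$ holds in both cases.

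\textit{Step 3: the choice of $J$.} Let $J=\{i:\gamma_i=\bar\gamma_i\}$. This set is not empty: if the minimum defining $\gamma_0$ is attained at $l$, then $l\in J$, as otherwise a longer expression would be smaller. We claim that $\gamma^J\leq\gamma$. For $i\in J$ we have $\gamma_i^J\leq\bar\gamma_i=\gamma_i$. For $i\notin J$, induction on $d_i$, Step 1 and (\ref{min}) give
\[
\gamma_i^J\leq A_i+p\gamma^J_{i+1}\leq A_i+p\gamma_{i+1}=\gamma_i .
\]
Hence, for $i\in J$, the vector $\gamma$ inherits $(\mathrm C_i)$ from $\gamma^J$. For $i\notin J$, condition $(\mathrm C_i)$ follows from $\gamma_i\geq A_i\geq2a_i^*-A_i$.
\end{proof}

\begin{remark}\label{negative}
The differential operators of \cite{Re} shift $\lambda$ by cyclic permutations of $p^\beta\mathbf e_0-\mathbf e_\beta$, where $e=1$. For $1\leq\beta<f$ such a translation can lose constituents, so Theorem \ref{local} cannot be proved one operator at a time. Take $\lambda=(q-1+p^\beta)\mathbf e_0+\mathbf e_\beta$ and $m=-p^\beta$. Then
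\[
V(\lambda,m)=\delta^{m}M_{q-1+2p^\beta}+M_{q-1}
\]
in $K_0(G)$. The second summand is $\St$, and the first is the shifted weight. By (\ref{sum}), $\St$ could occur in the first only if $2p^\beta=2t_0+(q-1)\mu_0$, with $\mu_0\geq t_0\geq0$ and $t_0\equiv p^\beta\pmod{q-1}$. This is impossible, as it forces $t_0\geq p^\beta$.
\end{remark}

\subsection{One-dimensional constituents}

By Theorem \ref{local}, an admissible shifting preserves all constituents of dimension greater than one, but it may replace $\delta^m$ by $\delta^m\St$. We determine the shiftings for which this never happens.

Assume first that $e=1$. A \emph{solution} for $(\lambda,m)$ is a triple $(h,t,\epsilon)\in\N^f\times\N^f\times\{0,1\}^f$ such that $m+\|t\|+(p-1)\|\epsilon\|=0$ and, for all $i$,
\begin{equation}\label{sol}
\lambda_i=(2p-2)\epsilon_i+(t_i-h_i)+p(h_{i+1}+t_{i+1}),\qquad t_i\leq\lambda_i .
\end{equation}
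A weight is admissible exactly when it has a solution with $\epsilon=0$. Adding such a solution to any solution for a second weight gives a solution for the sum.

Putting $\mu=h+t$, the solutions correspond to the terms of (\ref{sum}) equal to the trivial module. The terms equal to $\St$ correspond, through $h=\mu-t+\one$, to the solutions with $\epsilon=0$ and $\min h\geq1$. Call the remaining solutions \emph{good}; they are those with $\epsilon\neq0$ or $\min h=0$. By the definition of $\iota$, the multiplicity of the trivial module in $V(\lambda,m)$ is the number of good solutions.

\begin{lemma}\label{notriv}
Let $e=1$, and let $(h,t,0)$ be a solution for $(\lambda,m)$. If $V(\lambda,m)$ has no trivial constituent, then $\min h=1$, and either $t=0$ or $\lambda$ has only one non-zero entry.
\end{lemma}

\begin{proof}
There is no good solution, so $\min h\geq1$. If $\min h\geq2$, then $(h-2\cdot\one,t,\one)$ would be a good solution. Hence $\min h=1$.

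Suppose that $t_l\geq1$ and that $t_j<\lambda_j$ for some $j$ with $l-f<j<l$. Take the largest such $j$. For $j<i<l$ we have $t_i=\lambda_i$, so $h_i=p(h_{i+1}+t_{i+1})\geq2$. Increase $t_j$ by $1$, decrease each of $t_l,h_j,h_l$ by $1$, decrease $h_i$ by $2$ for $j<i<l$, and set $\epsilon_i=1$ for $j\leq i<l$. For every $i$ this adds $2\epsilon_i$ to $t_i-h_i$ and subtracts $2\epsilon_i$ from $h_{i+1}+t_{i+1}$. It does not change $\|t\|+(p-1)\|\epsilon\|$. We obtain a good solution, which is a contradiction.

Thus $t_l\geq1$ implies $t_j=\lambda_j$ for all $j\neq l$. If $t$ had two non-zero entries, we would get $t=\lambda$ and $h_i\geq ph_{i+1}>0$ for all $i$, which is absurd. So if $t_l\geq1$, then $\lambda_j=t_j=0$ for $j\neq l$.
\end{proof}

For general $e$, a \emph{component} of $(\lambda,m)$ is a weight for $e=1$ of the form $((\Lambda_i-2u_i)_i,\,m+\|u\|)$ with all $c(\lambda|_{I_i};u_i)>0$. By (\ref{CG}), the constituents of a weight are those of its components. By Lemma \ref{kostka}(b), a sum of components of two weights is a component of their sum. A weight is admissible if and only if one of its components is, because
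\[
c(a|_{I_i},\gamma_i;t_i)=\sum\nolimits_uc(a|_{I_i};u)\,c(A_i-2u,\gamma_i;t_i-u).
\]

\begin{proposition}\label{strong}
Let $(a,b)$ be admissible. Every constituent of $V(\lambda,m)$ occurs in $V(\lambda+a,m+b)$, for all weights $(\lambda,m)$, if and only if $V(a,b)$ has a trivial constituent.
\end{proposition}

\begin{proof}
Necessity is the case $(\lambda,m)=(0,0)$. For sufficiency, by Theorem \ref{local} and twisting, we need only consider the trivial constituent.

Let $e=1$. Let $X$ be an admissible weight and $Y$ a weight with a trivial constituent. We claim that $X+Y$ has a trivial constituent if $Y$ is not admissible, and also if $X$ has a trivial constituent. If $Y$ has a solution with $\epsilon\neq0$, so does $X+Y$, and this covers the first case. In the second case we may now assume that $Y$ is admissible, and argue in the same way with $X$ and $Y$ exchanged. There remains the case where $X$ and $Y$ have solutions $(h,t,0)$ and $(h',t',0)$ with $\min h=\min h'=0$.

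Suppose that $X+Y$ has no trivial constituent, and apply Lemma \ref{notriv} to the sum of these solutions. If $t+t'=0$, then (\ref{sol}) gives $h_i\leq ph_{i+1}$ for all $i$, so $h=0$, and likewise $h'=0$. If $X+Y$ is supported at one index $l$, then (\ref{sol}) gives $h_i\geq h_{i+1}$ for $i\neq l$, so $h_l=\min h=0$, and likewise $h'_l=0$. Both conclusions contradict $\min(h+h')=1$. The claim follows.

For general $e$, choose an admissible component $X'$ of $(a,b)$, a component $X''$ of $(a,b)$ with a trivial constituent, and a component $Y$ of $(\lambda,m)$ with a trivial constituent. By the claim, $Y+X''$ has a trivial constituent if $Y$ is admissible, and $Y+X'$ has one if it is not.
\end{proof}

\subsection{The periods $p^\beta-1$ and $p^\beta+1$}

\begin{proposition}\label{periods}
Let $\beta\geq1$ and $a_\kappa\in\{p^\beta-1,p^\beta+1\}$. Let $t_i$ be the number of $\kappa\in I_i$ with $a_\kappa=p^\beta+1$, and put $b=-\|t\|$. Then $(a,b)$ is admissible. Every constituent of $V(\lambda,m)$ occurs in $V(\lambda+a,m+b)$, except possibly when $e=1$, $a=(p-1)\one$, and either $\lambda=0$, or $f=1$ and $p+1$ divides $\lambda$.
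\end{proposition}

\begin{proof}
Put $n=(p^\beta-1)/(p-1)$, so that $A_i=en(p-1)+2t_i$. The component $((A_i)_i,b)$ has the solution $(h,t,0)$ with $h_i=en-t_i\geq e(n-1)$. Hence $(a,b)$ is admissible.

By Proposition \ref{strong} we may assume that $V(a,b)$ has no trivial constituent. All $A_i$ are positive, so Lemma \ref{notriv} gives $\min h=1$, and $t=0$ or $f=1$. Since $n\geq3$ for $\beta\geq2$, we have $\beta=n=1$. If $t\neq0$, then $f=1$ and $t_0=e-1\geq1$. In that case $(A_0-2,b+1)$ is a component with solution $(2,e-2,0)$, contradicting Lemma \ref{notriv}. So $t=0$, $e=1$ and $a=(p-1)\one$, with solution $(\one,0,0)$.

Suppose now that a constituent of $V(\lambda,m)$ is lost. After twisting, it is the trivial one. A good solution for $(\lambda,m)$ must then have the form $(h',t',0)$ with $\min h'=0$. Lemma \ref{notriv}, applied to $(h'+\one,t',0)$, gives $t'=0$ or $f=1$. If $t'=0$, then $h'=0$ as in the previous proof, so $\lambda=0$. If $f=1$, then $h'=0$ and $\lambda=(p+1)t'_0$.
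\end{proof}

\subsection{Restriction to the non-split torus}

Let $T\simeq\F_{q^2}^\times$ be a non-split torus of $G$. It will replace $G$ at the places where $D$ ramifies. We call $(a,b)$ \emph{$T$-admissible} if $V(a,b)^T\neq0$. Explicitly, this means that there are integers $0\leq t_i\leq A_i$ with
\[
(q+1)b+\sum_{i=0}^{f-1}p^i\big(A_i+(q-1)t_i\big)\equiv0\pmod{q^2-1}.
\]

\begin{lemma}\label{torus}
If $(a,b)$ is $T$-admissible, then $V(\lambda,m)$ embeds $T$-equivariantly in $V(\lambda+a,m+b)$ for every $(\lambda,m)$. A weight with a trivial $G$-constituent is $T$-admissible, while $\St^T=0$.
\end{lemma}

\begin{proof}
View the modules $V$ as spaces of multihomogeneous polynomials. Multiplication by a non-zero element of $V(a,b)^T$ gives the embedding. The second assertion holds because $T$ has order prime to $p$. Finally, the characters of $T$ on $\St\simeq M_{q-1}$ are $z\mapsto z^{(q-1)j}$ for $1\leq j\leq q$, and none is trivial.
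\end{proof}

\part{Shiftings for automorphic forms}

\section{Shiftings for arbitrary weights}

From now on $F$ is a totally real field, $D$ is a totally definite quaternion $F$-algebra with maximal order $\OO_D$, and $\Sigma$ is the set of finite places where $D$ ramifies. The prime $p$ is arbitrary. Put $D_{\mathrm f}^\times=(D\otimes_F\A_F^\infty)^\times$ and $Z=(\A_F^\infty)^\times$. For $v\notin\Sigma$ we identify $\OO_{D,v}$ with the ring of $2\times 2$ matrices over $\OO_{F_v}$. Let $\OO\subset\bar\Z_p$ be the ring of integers of a sufficiently large finite extension of $\Q_p$. A bar denotes $\otimes_\OO\F$.

Let $I=\operatorname{Hom}(F,\bar\Q_p)=\coprod_{v\mid p}I_v$. For each $v\mid p$ identify the residue field with $\F_{q_v}\subset\F$, where $q_v=p^{f_v}$. Let $I_{v,i}\subseteq I_v$ be the set of embeddings inducing $x\mapsto x^{p^i}$ on it. This set has $e_v$ elements, where $e_v$ is the ramification index, so Part I applies at $v$.

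\subsection{Automorphic forms and Hecke eigensystems}\label{forms}

A \emph{level} is a compact open subgroup $U=\prod U_v$ of $\prod\OO_{D,v}^\times$, with $U_v=\OO_{D,v}^\times$ for $v\mid p$ and for $v\in\Sigma$, such that the finite groups $\Gamma_g=(UZ\cap g^{-1}D^\times g)/F^\times$ have order prime to $p$ for all $g\in D_{\mathrm f}^\times$. The last condition holds once $U$ is small enough at one auxiliary place. Put $U_p=\prod_{v\mid p}U_v$.

Let $X$ be a continuous representation of $U_p$ on a finite free module over $\OO$ or $\F$. Let $\psi$ be a continuous character of $Z/F^\times$ with values in the same ring. We denote by $S_\psi(U,X)$ the module of functions $\varphi:D^\times\backslash D_{\mathrm f}^\times\to X$ with
\[
\varphi(guz)=\psi(z)u_p^{-1}\varphi(g)\qquad(u\in U,\ z\in Z).
\]
We call $\psi$ \emph{compatible} with $X$ if $U\cap Z$ acts on $X$ by $\psi^{-1}$. Then $S_\psi(U,X)$ is a finite direct sum of modules $X^{\Gamma_g}$, so it is exact in $X$ and commutes with reduction (cf.\ \cite[4.2]{Re}).

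Fix a finite set $S$ of places containing $\Sigma$, the places above $p$ and those where $U_v$ is not maximal. The usual Hecke operators $T_v,S_v$ for $v\notin S$ act on $S_\psi(U,X)$. For $X$ over $\F$ and an $\F$-valued eigensystem $\Omega$, let $d(\Omega,X)$ be the dimension of the generalized $\Omega$-eigenspace. Here $U$, $S$ and $\psi$ are understood. If $X$ has a central character, then
\begin{equation}\label{additive}
d(\Omega,X)=\sum_{Y\text{ irreducible}}[X:Y]\,d(\Omega,Y).
\end{equation}
This follows from exactness if $\psi$ is compatible with $X$, and both sides vanish otherwise. For $X$ over $\OO$ and $\psi$ compatible with it, $d(\Omega,\bar X)$ counts with multiplicity the $\bar\Z_p$-valued eigensystems of $S_\psi(U,X)$ which reduce to $\Omega$ (cf.\ \cite[Lemme 6.11]{DeS}).

The eigensystem $\Omega$ is \emph{of norm type} if there is a finite order character $\chi:Z/F_+^\times\to\F^\times$, unramified outside $S$, with
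\[
\Omega(T_v)=(1+\mathrm Nv)\chi(\varpi_v),\qquad\Omega(S_v)=\chi(\varpi_v)^2\qquad(v\notin S).
\]
Here $F_+^\times$ is the group of totally positive elements and $\varpi_v$ is a uniformizer.

For $\kappa\in I_v$ choose a splitting of $D$ along $\kappa$ which maps $U_v$ into $GL_2(\OO)$, taking the obvious one if $v\notin\Sigma$. A \emph{weight} $(\vec k,\vec w)\in\Z_{\geq2}^I\times\Z^I$ gives the $U_p$-module
\[
W(\vec k,\vec w)=\bigotimes\nolimits_{\kappa\in I}\Sym^{k_\kappa-2}\OO^2\otimes\det\nolimits^{w_\kappa}.
\]
A \emph{shifting} is a pair $(\vec a,\vec b)\in\N^I\times\Z^I$. Its $v$-part is the weight in the sense of Part I given by
\[
(\vec a,\vec b)_v=\Big(\vec a|_{I_v},\ \sum\nolimits_ip^i\sum\nolimits_{\kappa\in I_{v,i}}b_\kappa\Big).
\]
The module $\bar W(\vec k,\vec w)$ is an external tensor product over the places $v\mid p$. For $v\notin\Sigma$ the factor at $v$ is $V((\vec k-\vec2,\vec w)_v)$. For $v\in\Sigma$ the group $U_v$ is an extension of $\F_{q_v^2}^\times$ by a pro-$p$ group, and the factor at $v$ has the same constituents as the restriction of $V((\vec k-\vec2,\vec w)_v)$ to $T$.

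\begin{definition}
The shifting $(\vec a,\vec b)$ is \textbf{admissible} if its $v$-part is admissible for each $v\mid p$ outside $\Sigma$, and $T$-admissible for each $v\mid p$ in $\Sigma$.
\end{definition}

\subsection{Weights containing $(2,\dots,2)$-blocks}

The following argument is due to Edixhoven and Khare \cite{EK}; see also \cite[Theorem 5.2]{Re}. We include it because we need it without restrictions on $p$, $F$ and $D$.

\begin{lemma}\label{ihara}
Let $v\mid p$ with $v\notin\Sigma$, and let $X$ be an $\F$-representation of $U_p$ on which $U_v$ acts by a power of $\delta$. If $\Omega$ is not of norm type, then $d(\Omega,X)\leq d(\Omega,X\otimes\St_v)$.
\end{lemma}

\begin{proof}
Let $U_0\subset U$ consist of the elements which are upper triangular modulo $v$. Since $\F[\mathbb P^1(\F_{q_v})]=\F\oplus\St_v$, Shapiro's lemma gives a Hecke equivariant isomorphism
\[
S_\psi(U_0,X)/S_\psi(U,X)\simeq S_\psi(U,X\otimes\St_v).
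\]
Right translation by $\Pi=\operatorname{diag}(1,\varpi_v)$ maps $S_\psi(U,X)$ to $S_\psi(U_0,X)$, and hence to this quotient. It suffices to show that all eigensystems in the kernel are of norm type.

A function $\varphi$ in the kernel is right invariant under $SL_2(\OO_{F_v})$ and under $\Pi^{-1}SL_2(\OO_{F_v})\Pi$. These two groups generate $SL_2(F_v)$. It is also right invariant under the open subgroup $U'$ of $U$ acting trivially on $X$. Let $g,g'\in D_{\mathrm f}^\times$ with $\Nrd g'=1$. Strong approximation gives $g'g\in D^\times g\,SL_2(F_v)U'$, so $\varphi(g'g)=\varphi(g)$. Thus $\varphi$ factors, through $\Nrd$, over the finite abelian group $Z/F_+^\times\Nrd(U')$. On functions on this group $T_{v'}$ acts as $1+\mathrm Nv'$ times translation by $\varpi_{v'}$, and $S_{v'}$ as translation by $\varpi_{v'}^2$. The lemma follows.
\end{proof}

\subsection{An eigensystem with a single irreducible weight}

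Let $Y_0$ be the irreducible representation of $U_p$ whose factor at $v$ is $\St_v$ for $v\notin\Sigma$ and is trivial for $v\in\Sigma$. It is known that a tr\`es ramifi\'ee local representation has only a Steinberg weight (cf.\ \cite[Lemma A.5]{CEGS}). We use this mechanism, together with the method of lifting weights to tame types (cf.\ \cite{Ge}). Besides the Jacquet--Langlands correspondence, we need three results.
\begin{enumerate}
\item[(1)] Outside finitely many $j$-invariants, all elliptic curves over $F$ are modular \cite[Theorem 5]{FLS}.
\item[(2)] If the $p$-adic representation attached to a cuspidal Hilbert eigenform is residually absolutely irreducible, then at each $v\mid p$ it is potentially semistable, with the Hodge--Tate weights given by the weight and the Weil--Deligne representation given by the local Langlands correspondence \cite[Theorem 4.3]{K2}.
\item[(3)] A crystalline representation with Hodge--Tate weights in $\{0,1\}$ is the rational Tate module of a $p$-divisible group \cite[Corollary 2.2.6]{K1}.
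\end{enumerate}

\begin{proposition}\label{single}
There is an eigensystem $\Omega_0$, not of norm type, with the following property. For $\psi=1$, every sufficiently small level $U$ and every irreducible $\F$-representation $Y$ of $U_p$, one has $d(\Omega_0,Y)>0$ if and only if $Y\simeq Y_0$.
\end{proposition}

\begin{proof}
Let $\Sigma'=\Sigma\cup\{v\mid p\}$. The $j$-invariants of elliptic curves over $F$ with a rational $p$-isogeny form a thin subset of $F$, since $X_0(p)\to X(1)$ is a geometrically irreducible cover of degree $p+1$. By (1), this set remains thin after adding the invariants of non-modular curves. The complement of a thin set is dense in $\prod_{v\in\Sigma'}F_v$ \cite[3.4, 3.5]{Se}. Choose $j$ in this complement with $v(j)=-1$ for all $v\in\Sigma'$. The curve
\[
\E:\quad y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}
\]
has invariant $j$. At each $v\in\Sigma'$ it is a Tate curve whose parameter $q_\E$ has valuation $1$.

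Let $v\mid p$. As $q_\E$ is not a $p$th power in any tame extension of $F_v$, some element of inertia acts on $\E[p]$ as a non-trivial unipotent. Hence $\mu_p\otimes\F$ is the only line of $\E[p]\otimes\F$ stable under inertia at $v$. Since $\E[p]$ is irreducible, it is therefore absolutely irreducible. Let $\Omega_0$ be the reduction of the eigensystem $T_{v'}\mapsto a_{v'}(\E)$, $S_{v'}\mapsto1$. By the theorems of Chebotarev and Brauer--Nesbitt, it is not of norm type.

The automorphic representation of $\E$ is Steinberg at all places of $\Sigma'$, so it transfers to $D^\times$. The transfer is trivial on $U_v$ for $v\in\Sigma$. At the other $v\mid p$ it contains the complex Steinberg representation of $GL_2(\F_{q_v})$, which is self-dual and reduces to $\St_v$. Thus $d(\Omega_0,Y_0)>0$ for all sufficiently small $U$.

Conversely, suppose that $d(\Omega_0,Y)>0$, with $Y=\bigotimes_vY_v$. Each $Y_v$ has trivial central character. It is therefore a constituent of the reduction of an irreducible characteristic zero representation $\theta_v$ of $PGL_2(\F_{q_v})$, or of $\F_{q_v^2}^\times/\F_{q_v}^\times$ if $v\in\Sigma$. By (\ref{additive}), $\Omega_0$ lifts to an eigensystem of weight $\bigotimes_v\theta_v$. We obtain an automorphic representation $\pi'$ of $D^\times$, trivial at infinity and on the center, such that $\pi'_v$ contains $\theta_v^\vee$ for all $v\mid p$. It is not a character, because $\Omega_0$ is not of norm type. Let $\pi$ be its transfer to $GL_2$, which is cuspidal of parallel weight two. Its Galois representation $\rho$, normalized to have cyclotomic determinant, reduces to $\E[p]\otimes\F$.

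Fix $v\mid p$. The representation $\pi'_v$ has depth zero, so the parameter of $\pi_v$ is tame. Suppose that $\pi_v$ is not special. By (2), $\rho$ becomes crystalline over a finite tame extension $K/F_v$. By (3) and scheme-theoretic closure, $\E[p]$ extends to a finite flat group scheme $\mathcal G$ over $\OO_K$. The sequence $0\to\mu_p\to\E[p]\to\Z/p\to0$ extends to
\[
0\to\mathcal G'\to\mathcal G\to\mathcal G''\to0 .
\]
The point $1\in\mathcal G''(K)$ extends to $\OO_K$, and its preimage in $\mathcal G$ is a $\mathcal G'$-torsor. Applying the same remark to the Cartier dual of $\mathcal G'$ gives a map $\mathcal G'\to\mu_p$ which is generically the identity. By pushing out, the torsor of $p$th roots of $q_\E$ extends to a $\mu_p$-torsor over $\OO_K$. Kummer theory gives $q_\E\in\OO_K^\times(K^\times)^p$. This is false, since $K/F_v$ is tame.

So $\pi_v$ is the twist of the Steinberg representation by a tame character $\eta$ with $\eta^2=1$. By (2), $\rho\otimes\eta$ is semistable and not crystalline at $v$, with Hodge--Tate weights $\{0,1\}$ at every embedding. It thus has a line on which inertia acts by the cyclotomic character. The reduction of this line must be $\mu_p\otimes\F$. Hence $\bar\eta$ is unramified, and so is the tame character $\eta$. If $v\in\Sigma$, it follows that $\pi'_v$ is an unramified character and $\theta_v$ is trivial. If $v\notin\Sigma$, the vectors of $\pi'_v$ fixed by the first congruence subgroup form the Steinberg representation of $GL_2(\F_{q_v})$, so this is $\theta_v$. Therefore $Y\simeq Y_0$.
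\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $F$, $D$ and $p$ be arbitrary. For a shifting $(\vec a,\vec b)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $(\vec a,\vec b)$ is admissible.
\item[(ii)] For every level $U$, every $\F$-valued $\psi$, every weight $(\vec k,\vec w)$ and every $\Omega$ not of norm type,
\[
d\big(\Omega,\bar W(\vec k,\vec w)\big)\leq d\big(\Omega,\bar W(\vec k+\vec a,\vec w+\vec b)\big).
\]
\item[(iii)] For all such data, if $\Omega$ occurs in $S_\psi(U,\bar W(\vec k,\vec w))$, then it occurs in $S_\psi(U,\bar W(\vec k+\vec a,\vec w+\vec b))$.
\end{enumerate}
If these hold, and $V((\vec a,\vec b)_v)$ has a trivial constituent for each $v\mid p$ outside $\Sigma$, then (iii) also holds for eigensystems of norm type.
\end{theorem}

\begin{proof}
Assume (i). We shift at one place $v\mid p$ at a time, keeping fixed the product $X$ of the factors at the other places. If $v\in\Sigma$, the inequality follows from Lemma \ref{torus} and (\ref{additive}). If $v\notin\Sigma$, let $\nu:K_0(GL_2(\F_{q_v}))\to\Z$ be the additive map with $\nu(Y)=d(\Omega,Y\otimes X)$ for irreducible $Y$. By Lemma \ref{ihara},
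\[
\nu\iota^{-1}(\delta^m\St)=\nu(\delta^m\St)-\nu(\delta^m)\geq0 .
\]
On the other irreducible classes $\nu\iota^{-1}=\nu\geq0$. Thus $\nu\iota^{-1}$ preserves the order. Applying it to Theorem \ref{local}(ii) and using (\ref{additive}) gives (ii). Clearly (ii) implies (iii).

Assume (iii). For each $v\mid p$ outside $\Sigma$ choose a non-empty $J_v\subseteq\Z/f_v$. Let $\vec k-\vec2$ be the test weight $\lambda^{J_v}$ at these places and $0$ at the others. By (\ref{test}), $\bar W(\vec k,\vec0)\simeq Y_0$. Apply (iii) to $\Omega_0$. By Proposition \ref{single} and (\ref{additive}), $Y_0$ is a constituent of $\bar W(\vec k+\vec a,\vec b)$. At $v\in\Sigma$ this says that the $v$-part of $(\vec a,\vec b)$ is $T$-admissible. At $v\notin\Sigma$, as $J_v$ varies, it gives condition (iii) of Theorem \ref{local}. Hence (i) holds.

The last assertion follows from Proposition \ref{strong}, Lemma \ref{torus} and (\ref{additive}).
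\end{proof}

Since $\Omega_0$ comes from an absolutely irreducible Galois representation, the equivalence remains true with ``non-Eisenstein'' in place of ``not of norm type''.

\section{Shiftings for holomorphic weights}

A weight is \emph{holomorphic} if $w=k_\kappa+2w_\kappa-1$ is independent of $\kappa$. As in \cite{Re} we then denote it by $(\vec k,w)$. A shifting preserves holomorphic weights when $c=a_\kappa+2b_\kappa$ is independent of $\kappa$. We then denote it by $(\vec a,c)$; it sends $(\vec k,w)$ to $(\vec k+\vec a,w+c)$. Two $\bar\Z_p$-valued eigensystems are \emph{congruent} if they have the same reduction.

\subsection{Congruences in characteristic zero}

\begin{theorem}\label{hol}
Let $p$ be odd, and let $F$ and $D$ be arbitrary. The shifting $(\vec a,c)$ is admissible if and only if the following holds for every level $U$, every holomorphic weight $(\vec k,w)$ and every compatible $\OO$-valued $\psi$.
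\begin{quote}
Each eigensystem of $S_\psi(U,W(\vec k,w))$ whose reduction is not of norm type is congruent to an eigensystem of $S_{\psi'}(U,W(\vec k+\vec a,w+c))$, for some compatible $\psi'$ with $\bar\psi'=\bar\psi$.
\end{quote}
In that case the number of eigensystems with a given such reduction, counted with multiplicity, does not decrease.
\end{theorem}

\begin{proof}
Assume that $(\vec a,c)$ is admissible. By Theorem \ref{main} and \ref{forms}, it is enough to construct $\psi'$. Define $\varepsilon:Z\to\Z_p^\times$ by $\varepsilon(z)=|z|\Nm(z_p)$, where $|z|$ is the idelic norm, and let $\omega$ be the Teichm\"uller lift of $\bar\varepsilon$. On $F^\times$ the character $\varepsilon$ takes the values $\pm1$, so $\omega/\varepsilon$ is trivial there. The group $U\cap Z$ acts on $W(\vec k,w)$ by $\varepsilon^{w-1}$.

Each module $V((\vec a,\vec b)_v)$ has trivial central character. Indeed, either it has a non-zero $T$-invariant vector, or by Theorem \ref{local}(ii) it has a constituent equal to $\St$ or to the trivial module. So $\omega^c$ is trivial on $U\cap Z$, and $\psi'=\psi\cdot(\omega/\varepsilon)^c$ has the required properties.

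For the converse, take the test weights $\vec k$ from the proof of Theorem \ref{main}. All $k_\kappa$ are even, so $(\vec k,1)$ is a holomorphic weight, and it is compatible with $\psi=1$. In the notation of Part I,
\[
\sum_{i=0}^{f-1}p^i\Lambda_i^J=(q-1)p^{d_0}
\]
is an odd multiple of $q-1$. Hence the reduction of this weight is $Y_0\otimes\xi$, where $\xi$ is the product of the characters $\delta^{(q_v-1)/2}$ over the places $v\mid p$ outside $\Sigma$.

Choose a Hecke character $\chi$ of $F$ with $\chi^2=1$, ramified at these places and unramified on $\Sigma$. The character $\chi\circ\Nrd$ of $D_{\mathrm f}^\times$ is trivial on $D^\times Z$, and equals $\xi$ on any sufficiently small level $U$. Multiplying forms by it, we see from Proposition \ref{single} that the twist of $\Omega_0$ by $\chi$ has $Y_0\otimes\xi$ as its only irreducible weight. This twist is not of norm type, and it lifts to weight $(\vec k,1)$. By assumption, $Y_0\otimes\xi$ is then a constituent of $\bar W(\vec k+\vec a,1+c)\simeq\bar W(\vec k+\vec a,\vec b)\otimes\xi$. We conclude as in Theorem \ref{main}.
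\end{proof}

The condition $\bar\psi'=\bar\psi$ is forced by the congruence, since $S_v$ acts by $\psi(\varpi_v)$. The next lemma therefore completes the proof of the first theorem of the introduction.

\begin{lemma}\label{triangle}
Let $p$ be unramified in $F$ and $D$. Then $(\vec a,c)$ is admissible if and only if $n=c/(p-1)$ is an integer and there is $\gamma\in\N^I$ with $\gamma_\kappa\equiv n\pmod2$ and
$|p\gamma_{\sigma\kappa}-\gamma_\kappa|\leq a_\kappa\leq p\gamma_{\sigma\kappa}+\gamma_\kappa$ for all $\kappa$.
\end{lemma}

\begin{proof}
We work at one place, where $e=1$ and $\sigma$ acts by $i\mapsto i+1$. Put $t_i=(a_i+\gamma_i-p\gamma_{i+1})/2$. The stated inequalities are equivalent to $0\leq t_i\leq\min(a_i,\gamma_i)$. Since $b_i=(c-a_i)/2$, we have for each $j$:
\[
2\sum_{i=0}^{f-1}p^i(t_{j+i}+b_{j+i})=(q-1)(n-\gamma_j).
\]
If (\ref{lattice}) holds, the sum is divisible by $q-1$, so $n-\gamma_j$ is an even integer. Conversely, if all $n-\gamma_j$ are even integers, then $p\gamma_{i+1}-\gamma_i\equiv c\equiv a_i\pmod2$. So the $t_i$ are integers, and the displayed identity gives (\ref{lattice}).
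\end{proof}

\subsection{Shiftings by $p^\beta\pm1$}

Let $\beta\geq1$ and $a_\kappa\in\{p^\beta-1,p^\beta+1\}$ for $\kappa\in I$. Call a place $v\mid p$ \emph{critical} if $e_v=1$ and $a_\kappa=p-1$ for all $\kappa\in I_v$. There are no critical places if $\beta\geq2$.

\begin{corollary}\label{pbeta}
The shifting $(\vec a,p^\beta-1)$ is admissible if and only if $D$ is split at every critical place. Assume this, and let $p$ be odd. Let $(\vec k,w)$ be any holomorphic weight and $\psi$ a compatible character. There is a compatible $\psi'$ with $\bar\psi'=\bar\psi$ such that every eigensystem $\Omega$ of $S_\psi(U,W(\vec k,w))$ is congruent to an eigensystem of
\[
S_{\psi'}\big(U,W(\vec k+\vec a,w+p^\beta-1)\big),
\]
with the following possible exception: $\bar\Omega$ is of norm type, and for some critical $v$ either $k_\kappa=2$ for all $\kappa\in I_v$, or $I_v=\{\kappa\}$ and $k_\kappa\equiv2\pmod{p+1}$.
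\end{corollary}

\begin{proof}
The $v$-parts of the shifting are the weights of Proposition \ref{periods}, so they are admissible. At a non-critical place, that proposition with $(\lambda,m)=(0,0)$ gives a trivial constituent. At a critical place the associated module is $\St$. The first assertion now follows from Lemma \ref{torus}.

Take $\psi'$ as in the proof of Theorem \ref{hol}. That theorem covers the eigensystems whose reduction is not of norm type. If no critical place satisfies the stated condition on $\vec k$, then every constituent of $\bar W(\vec k,w)$ occurs in the shifted weight, by Proposition \ref{periods} and Lemma \ref{torus}. By (\ref{additive}), all eigensystems are then preserved.
\end{proof}

\begin{remark}\label{hurwitz}
Both exceptions occur. Let $F=\Q$, $\Sigma=\{2\}$, $p=5$ and $U=\prod_v\OO_{D,v}^\times$. The class number is one and $\OO_D^\times$ is the binary tetrahedral group, of order $24$. Forms of weight $k$ are determined by invariants of this group in $\Sym^{k-2}$, whose Molien series is $(1+x^{12})/((1-x^6)(1-x^8))$. So there are no forms of weight $6$ or $12$. The eigensystem of the constant function occurs in weight $2$. By Corollary \ref{pbeta} with $a=p+1$, its reduction also occurs in weight $8$. From neither weight can it be shifted by $p-1$.
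\end{remark}

\begin{remark}
For $p=2$, Theorem \ref{main} holds as stated. An admissible shifting gives the congruences of Theorem \ref{hol} and Corollary \ref{pbeta} whenever a compatible lift $\psi'$ of $\bar\psi$ exists, by the same proofs. For even $c$ one can take $\psi'=\psi\varepsilon^{-c}$. We do not claim that holomorphic weights alone detect admissibility when $p=2$, since the test weights are then not all holomorphic.
\end{remark}

\end{document}
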